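# Proof Nets and the Linear Substitution Calculus, by Topological Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli proved that the linear substitution calculus, modulo structural equivalence, is isomorphic to the proof nets that represent the λ-calculus in linear logic. His result has three parts: sequentialisation, a characterisation of the terms having the same net, and a step-by-step matching of the rewriting rules. We give a simpler proof of all three, for the same nets and the same rules.

The two static parts follow from one lemma: box by box, the terms represented by a net are the topological orderings of its correction net. The dynamic part follows from a second observation. Weakenings are determined by the rest of a net, and without them the translation is a plain union, so that each rule is checked by a short computation.

## 1 Introduction

The representation of λ-terms as proof nets goes back to Girard [11], and was developed by Danos [7] and Regnier [15]. Nets share subterms and evaluate in smaller steps than β-reduction, so an exact match requires a finer calculus. Accattoli [1] showed that the linear substitution calculus (LSC) is such a calculus: its terms, up to a structural equivalence $\equiv$, are the correct nets, and its steps are their cut-elimination steps.

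**The original proof.** The argument in [1] takes a net apart one constructor at a time. It defines subnets, shows that four kinds of removal yield subnets, and shows that some removal is always possible. The quotient is obtained by comparing the ways in which two such decompositions can start. For the dynamics, contexts are mirrored by context nets, with a plugging operation that creates and moves weakenings. Three lemmas relate plugging to read back and translation, and a final induction on read backs matches the steps.

**Contributions.** We reprove the whole correspondence without decomposing nets in this way. Every term is a head variable wrapped in a list of *frames*, each of which is an abstraction, an argument, or an explicit substitution. The net retains the frames and forgets part of their order. The three results then go as follows.

1. *Sequentialisation* (Theorem 11): every correct net is the translation of an expression, because an acyclic graph has a topological ordering.
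2. *Quotient* (Theorem 13): two expressions have the same net exactly when they are structurally equivalent, because two topological orderings differ by exchanges of adjacent unrelated elements. These exchanges are the axioms of $\equiv$.
3. *Dynamic isomorphism* (Theorem 14): a term and its net have the same redexes and the same reducts. Weakenings can be ignored in the comparison, and then the two sides of each rule are visibly equal.

**What is gained.** We never have to show that what remains of a net after a removal is correct, so subnets and both decomposition lemmas disappear. The quotient needs no analysis of pairs of topmost constructors. Plugging of nets and its three lemmas disappear too, and the dynamic theorem needs no induction. The proof also describes all the read backs of a net, and gives the quotient for expressions with holes as well as for terms.

**Proofs.** The Appendix contains every proof. We take definitions from [1], but none of its results.

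### 1.1 Historical Perspective

Explicit substitutions were connected to proof nets by Di Cosmo and Kesner [8]. The graphs of Accattoli and Guerrini [4] led to the structural λ-calculus [5], and the LSC combines that calculus with one due to Milner [14]. Its structural equivalence is studied in [3]. The syntax of nets used here comes from [2], and the correctness criterion is Accattoli's adaptation of Laurent's [12].

Identifying words up to exchanges of independent letters, and representing the classes by acyclic graphs, is the starting point of trace theory (Cartier and Foata [6], Mazurkiewicz [13]). The exchange argument in our quotient theorem is the classical one from that setting.

### 1.2 Related Work on Proof Nets

The only proof of the correspondence that we know is the one in [1]. It already uses paths to order boxes, in order to find a removable one. Our lemma on the spine of a net is its linear skeleton lemma.

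The closest precedent for our method is Wu's work on the positive λ-calculus [16]. There, terms are orderings of a graph with sharing, and the graph captures the permutations of independent namings. We apply this view to a different calculus, and to linear logic nets with boxes and weakenings.

Di Giamberardino and Faggian [10] sequentialise multiplicative nets by enriching an order on links until it is a tree. Di Guardia, Laurent, Tortora de Falco, and Vaux Auclair [17] obtain splitting vertices from maximal elements of an order, for multiplicative and additive nets. Di Donna, Guerrieri, and Tortora de Falco [9] translate the bang calculus to a fragment of multiplicative exponential nets, simulate its reduction, and characterise its terms as nets.

## 2 The Linear Substitution Calculus

**Expressions and terms.** With $\Delta$ ranging over finite sets of variables, *expressions* are given by

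$$e,f ::= x \mid \langle\cdot\rangle_\Delta \mid \lambda x.e \mid ef \mid e[x{\leftarrow}f].$$

The last construct is an *explicit substitution* (ES), and binds $x$ in $e$. A hole $\langle\cdot\rangle_\Delta$ counts as an occurrence of each variable of $\Delta$. *Terms* $t,s,u,v$ have no holes, and *contexts* $C$ have one. We write $L$ for a hole followed by a possibly empty list of ESs.

Expressions are taken modulo α-equivalence, and we work with *well-named* representatives: distinct binders bind distinct names, and every occurrence of a bound name is in the scope of its binder.

**Rewriting rules.** The following rules apply anywhere in a term.

$$\begin{array}{rcll}
L\langle\lambda x.u\rangle\, v &\to_{\mathtt m}& L\langle u[x{\leftarrow}v]\rangle\\
C\langle x\rangle[x{\leftarrow}v] &\to_{\mathtt e}& C\langle v\rangle[x{\leftarrow}v]\\
u[x{\leftarrow}v] &\to_{\mathtt{gc}}& u & \text{if } x\notin \mathrm{fv}(u)
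\end{array}$$

An $\mathtt m$-redex is identified by its application, an $\mathtt e$-redex by the replaced occurrence, and a $\mathtt{gc}$-redex by its ES. The rules preserve well-naming, provided that the new copy of $v$ in $\to_{\mathtt e}$ receives fresh bound names.

**Frames.** A *frame* is one of

$$F,G ::= \lambda x.\bullet \;\mid\; \bullet\, f \;\mid\; \bullet[x{\leftarrow}f].$$

The first and third frames *bind* $x$. The second and third have *content* $f$, and *use* the variables in $\mathrm{fv}(f)$. We write $e\cdot F$ for $F$ with $e$ in place of $\bullet$. Every expression can be written uniquely as $e_0\cdot F_1\cdots F_n$, where the *head* $e_0$ is a variable or a hole.

**Definition 1 (Structural equivalence).** The relation $\equiv$ is the least congruence such that

$$\begin{array}{rcll}
(\lambda y.e)[x{\leftarrow}f] &\equiv& \lambda y.(e[x{\leftarrow}f]) & \text{if } y\notin\mathrm{fv}(f),\\
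(e\,g)[x{\leftarrow}f] &\equiv& e[x{\leftarrow}f]\,g & \text{if } x\notin\mathrm{fv}(g),\\
e[x{\leftarrow}f][y{\leftarrow}g] &\equiv& e[y{\leftarrow}g][x{\leftarrow}f] & \text{if } y\notin\mathrm{fv}(f),\ x\notin\mathrm{fv}(g).
\end{array}$$

In terms of frames, these are the three cases of a single axiom, which we call a *swap*:

> $e\cdot F\cdot G\equiv e\cdot G\cdot F$, if at least one of $F,G$ is an ES and neither uses a variable that the other binds.

## 3 Proof Nets

**Links.** Nets are directed hyper-graphs. Their nodes are either multiplicative ($\mathtt m$-nodes $p,q,r$) or exponential ($\mathtt e$-nodes $x,y,a$), and variable names are $\mathtt e$-nodes. Their hyper-edges, called *links*, are of six kinds.

| Link | Notation | Sources | Targets |
|---|---|---|---|
| dereliction | $\mathsf d(x,r)$ | none | $x,r$ |
| hole | $\mathsf{hole}(\Delta,r)$ | none | $\Delta,r$ |
| weakening | $\mathsf w(x)$ | none | $x$ |
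| par | $⅋(p,x,r)$ | $p,x$ | $r$ |
| tensor | $\otimes(p,a,r)$ | $p$ | $a,r$ |
| bang | $!(q,x)$ | $q,x$ | none |

A link is *incoming* for its targets and *outgoing* for its sources. A node is *terminal* if it has no outgoing link. A *path* is a sequence of at least two links in which each link has a target that is a source of the next. A *cycle* is a path from a link to itself.

**Definition 2 (Pre-nets).** A *pre-net* $P$ is a finite set of links with a distinguished terminal $\mathtt m$-node, its *root*, such that:

- **(N1)** Each node has at least one incoming link and at most one outgoing link. A node with several incoming links is an $\mathtt e$-node, and those links are derelictions or holes.
- **(N2)** The $\mathtt e$-target of each tensor is the source of a bang, called its *argument*.

The terminal $\mathtt e$-nodes are the *free variables* $\mathrm{fv}(P)$. A weakening on a free variable is a *free weakening*.

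**Definition 3 (Nets).** A *net* is a pre-net $P$ in which each bang $l=\,!(q,x)$ has a *box*, that is, a pre-net $\mathrm{box}(l)\subseteq P\setminus\{l\}$ of root $q$, such that:

- **(B1)** No box has a free weakening.
- **(B2)** If neither of two boxes contains the other, then their common nodes are free variables of both.
- **(B3)** A box contains every link of $P$ that targets one of its non-free $\mathtt e$-nodes, and contains the box of each of its bangs.

A *term net* is a net without hole links. Nets are identified up to renaming of the nodes other than their free variables.

Each box is itself a net, with the inherited boxes. A link is at *level 0* if it is in no box. Any other link is in the box of a bang at level 0: take a largest box containing it, and apply (B3). A tensor and its argument are in the same boxes, since boxes satisfy (N1) and (N2).

**Remark 4.** These are the nets of [1], with two points made explicit.

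1. Condition (N2) appears in [1] as a remark on the definition, and is used in its proofs. It has to be required: $\{\mathsf d(y,p),\otimes(p,a,q),⅋(q,a,r)\}$ meets all the other conditions, including correctness below, but represents no term.
2. Hole links may share their $\mathtt e$-targets, as the translation of $x\langle\cdot\rangle_{\{x\}}$ demands.

**Translation.** A well-named expression $e$ translates to $\underline e^{\,r}$, of root $r$. We omit the root when its name is irrelevant. For a finite set $\Delta$ of names not bound in $e$, we obtain $\underline e_\Delta$ from $\underline e$ by adding $\mathsf w(x)$ for each $x\in\Delta\setminus\mathrm{fv}(e)$. We write $+$ for union, and $!_xB$ for a bang of $\mathtt e$-source $x$ together with its box $B$.

$$\begin{array}{rcl}
\underline{x}^{\,r} &=& \mathsf d(x,r)\\
\underline{\langle\cdot\rangle_\Delta}^{\,r} &=& \mathsf{hole}(\Delta,r)\\
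\underline{\lambda x.e}^{\,r} &=& \underline e^{\,p}_{\{x\}} + ⅋(p,x,r)\\
\underline{ef}^{\,r} &=& \underline e^{\,p} + \otimes(p,a,r) + {!_a}\underline f\\
\underline{e[x{\leftarrow}f]}^{\,r} &=& \underline e^{\,r}_{\{x\}} + {!_x}\underline f
\end{array}$$

The nodes $p$ and $a$, and the roots of boxes, are fresh. The *link of a frame* is the par, tensor, or bang added by the third, fourth, or fifth clause, respectively.

**Cores.** The *core* of a net is obtained by erasing all its weakenings, inside and outside boxes. Only free weakenings cannot be recovered from it.

**Lemma 5 (Weakenings are redundant).** *Every net satisfies the following property.*

> **(W)** *An $\mathtt e$-node is the target of a weakening if and only if it is the target of no other link. That weakening is in exactly the boxes containing the outgoing link of the node, and in none if the node is free.*

*Hence a net is determined by its core and its free variables.*

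Write $[\![e]\!]^r$ for the core of $\underline e^{\,r}$. It is given by the five clauses above without the subscripts $\{x\}$. These clauses are unions that never inspect the subexpressions, which gives:

> **Locality.** Replacing a subexpression $e$ by $e'$ replaces $[\![e]\!]^r$ by $[\![e']\!]^r$, inside the same boxes, and changes nothing else in the core.

**Correctness.** The *correction net* $P^0$ is obtained from $P$ by replacing each bang $!(q,x)$ at level 0, together with its box $B$, by one link $\Box$ with source $x$ and targets $\mathrm{fv}(B)$. When speaking of paths in $P^0$, we identify the bang with this link.

**Definition 6 (Correctness).** A net $P$ is *correct* if its root is the only terminal $\mathtt m$-node of $P^0$, there is no cycle in $P^0$, and the box of every bang at level 0 is correct.

**Proposition 7 (Translations are correct).** *Let $e=e_0\cdot F_1\cdots F_n$. Then $\underline e_\Delta$ is a correct net with free variables $\mathrm{fv}(e)\cup\Delta$. If its correction net has a path from the link of $F_i$ to the link of $F_j$, then $i<j$.*

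The next lemma collects what we need to know about an arbitrary correct net.

**Lemma 8 (Shape).** *Let $P$ be a correct net.*

1. Root: *the root is the only terminal $\mathtt m$-node of $P$.*
2. Sealed boxes: *let $l$ be a bang at level 0, and $n$ a node of $\mathrm{box}(l)$ that is not one of its free variables. Then $n$ belongs to no other box of a bang at level 0. It also belongs to no link at level 0, except that the root of $\mathrm{box}(l)$ belongs to $l$.*
3. Spine: *the links at level 0 that have an $\mathtt m$-target form one chain, joined by $\mathtt m$-nodes and ending at the root. The chain consists of a dereliction or a hole, the* head link*, followed by pars and tensors.*

## 4 Sequentialisation and Quotient

We call $e$ a *read back* of $P$, and write $P\rhd e$, if $P=\underline e_\Delta$ for some $\Delta$. Proposition 12 shows that this agrees with the inductive definition in [1].

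**Schedules.** We first name the parts of a net that play the role of frames.

**Definition 9 (Pieces and schedules).** Let $P$ be a correct net. A *piece* of $P$ is a link at level 0 that is a par, a tensor, or a *substitution*, meaning a bang that is not an argument. The *frames for* a piece are:

- $\lambda x.\bullet$, for a par $⅋(p,x,r)$;
- $\bullet\,f$, for a tensor whose argument has box $B$, where $B\rhd f$;
- $\bullet[x{\leftarrow}f]$, for a substitution $!(q,x)$ with box $B$, where $B\rhd f$.

A *schedule* is an enumeration $c_1,\dots,c_n$ of the pieces such that $i<j$ whenever $P^0$ has a path from $c_i$ to $c_j$.

Boxes have no free weakenings, so $B\rhd f$ implies $B=\underline f$ and $\mathrm{fv}(B)=\mathrm{fv}(f)$. Therefore:

> **(∗)** If a frame for $c$ uses the variable bound by a frame for $c'$, then $P^0$ has a path from $c$ to $c'$.

When $c$ is a tensor, this path goes through its argument.

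**Lemma 10 (Read backs are schedules).** *Let $P$ be a correct net, and let $e_0$ be the variable or hole given by its head link. The read backs of $P$ are exactly the expressions $e_0\cdot F_1\cdots F_n$ such that $F_i$ is a frame for $c_i$, for some schedule $c_1,\dots,c_n$ of $P$.*

For example, the net of $(\lambda y.xy)[x{\leftarrow}z]$ has three pieces. The tensor must precede the par, and the substitution is unconstrained. The three schedules give

$$(\lambda y.xy)[x{\leftarrow}z],\qquad \lambda y.((xy)[x{\leftarrow}z]),\qquad \lambda y.(x[x{\leftarrow}z]\,y).$$

**Sequentialisation.** Acyclicity provides a schedule, and hence a read back.

**Theorem 11 (Sequentialisation).** *Let $P$ be a correct net, and $\Delta$ the set of nodes of its free weakenings.*

1. *$P$ has a read back.*
2. *If $P\rhd e$, then $P=\underline e_\Delta$, and $\mathrm{fv}(P)$ is the disjoint union of $\mathrm{fv}(e)$ and $\Delta$. The holes of $e$ correspond to the hole links of $P$, so that term nets read back to terms.*

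In [1], read back is defined by successive removals. Call a piece *removable* if it is one of the following:

- a par whose target is the root;
- a substitution whose box $B$ satisfies $\mathrm{fv}(B)\subseteq\mathrm{fv}(P)$;
- a tensor whose $\mathtt m$-target is the root, and whose argument has such a box.

Let $\blacktriangleright$ be the least relation on correct nets closed under three rules.

- A single dereliction or hole link is related to its variable or hole.
- $P\blacktriangleright e$ if $P'\blacktriangleright e$, where $P'$ is $P$ without a free weakening.
- $P\blacktriangleright e\cdot F$ if $P'\blacktriangleright e$, where $P'$ is $P$ without a removable piece $c$ (and its argument and box, if any). Here $F$ is a frame for $c$ whose content, if any, is obtained from the box by $\blacktriangleright$.

The following proposition is used nowhere else. With Theorem 11, it gives existence, correctness, and completeness of read backs as they are defined in [1].

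**Proposition 12 (The two read backs agree).** *For every correct net $P$, we have $P\blacktriangleright e$ if and only if $P\rhd e$.*

**Quotient.** Two schedules of a net differ by exchanges of adjacent unrelated pieces, and each such exchange is a swap.

**Theorem 13 (Quotient).** *For all expressions $e,f$ and every $\Delta$, we have $\underline e_\Delta=\underline f_\Delta$ if and only if $e\equiv f$.*

## 5 Micro-Step Operational Semantics

**The rules.** There are three kinds of redex in a correct term net, and they may occur at any level.

- *Multiplicative* ($\to_{\mathtt m}$). The redex is a pair $⅋(p,x,q)$, $\otimes(q,a,r)$ sharing the node $q$. Delete both links, merge $p$ with $r$, and merge $a$ with $x$.
- *Exponential* ($\to_{\mathtt e}$). The redex is a dereliction $\mathsf d(x,r)$ such that $x$ is the source of a bang $l$. Replace the dereliction, in all the boxes containing it, by a copy of $\mathrm{box}(l)$. The copy has root $r$ and the same free variables as $\mathrm{box}(l)$, and its other nodes are fresh. The bang and its box remain.
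- *Garbage collection* ($\to_{\mathtt{gc}}$). The redex is a weakening $\mathsf w(x)$ such that $x$ is the source of a bang $l$. Delete the weakening, $l$, and $\mathrm{box}(l)$.

In each case the reduct keeps the free variables of the net, and its weakenings are placed according to (W).

Concretely, $\to_{\mathtt e}$ weakens $x$ when it consumes its last dereliction. The rule $\to_{\mathtt{gc}}$ weakens those free variables of the erased box that lose all their incoming links, and places each new weakening outside the boxes in which it would be free. These are the rules of [1].

**The isomorphism.** By (W), it suffices to compare cores, and by locality it suffices to do so at the redex.

**Theorem 14 (Dynamic isomorphism).** *Let $P\rhd t$ and $\rho\in\{\mathtt m,\mathtt e,\mathtt{gc}\}$. There is a bijection $\phi$ from the $\rho$-redexes of $t$ to those of $P$ such that:*

1. Terms to nets: *if $\gamma:t\to_\rho s$, then $\phi(\gamma):P\to_\rho Q$ with $Q\rhd s$.*
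2. Nets to terms: *if $\delta:P\to_\rho Q$, then $\phi^{-1}(\delta):t\to_\rho s$ with $Q\rhd s$.*

*In both cases $Q=\underline s_{\mathrm{fv}(P)}$.*

**Corollary 15.** *Reducts of correct term nets are correct, and $\equiv$ is a strong bisimulation for each rule of the LSC. For each finite set $\Gamma$, the map $t\mapsto\underline t_\Gamma$ is an isomorphism of rewriting systems from the terms with free variables in $\Gamma$, modulo $\equiv$, to the correct term nets whose set of free variables is $\Gamma$.*

## 6 Conclusions

A term of the LSC is a correct net together with a schedule for the net and, recursively, for each of its boxes. Sequentialisation says that schedules exist, and structural equivalence relates the different choices. The rewriting rules match because neither their redexes nor their effect on the core depend on the choice.

The argument relies on each box having a single spine, which is what makes a term a list of frames. Systems with branching outside boxes would need orderings shaped as trees, as in [10].

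## A Proof Appendix

### A.1 Proof Nets

**Proof of Lemma 5 (Weakenings are redundant).** The first sentence of (W) follows from (N1). If a box contains $\mathsf w(x)$, then $x$ is not free in it by (B1), so the box contains the outgoing link of $x$. Conversely, a box containing the outgoing link of $x$ is a pre-net, so it contains an incoming link of $x$, which can only be $\mathsf w(x)$.

Every $\mathtt e$-node is either free or the source of a link of the core. So (W) recovers all the weakenings, and the boxes they are in, from the core and the free variables. ∎

**Proof of Proposition 7 (Translations are correct).**

*Pre-net.* Each clause makes its root the target of exactly one link and the source of none. Each fresh $\mathtt m$-node receives one outgoing link, and each fresh node $a$ joins a tensor to a bang. The incoming links of a variable are its occurrences, or one weakening if it has none. Its outgoing link, if any, is its binder, which is unique by well-naming. This gives (N1), (N2), and the set of free variables.

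*Net.* The boxes are the translations $\underline f$ of contents of frames, at any depth. They are thus pre-nets without free weakenings, which is (B1). Two contents are nested or disjoint, and a variable bound in a content appears nowhere outside it. This gives (B2) and (B3).

*Correctness.* The boxes are correct by induction on $e$, and we saw that only the root is a terminal $\mathtt m$-node. List the links of the correction net as follows: the weakenings, the link of $e_0$, and then the links of $F_1,\dots,F_n$, with each tensor immediately followed by its argument.

Every node has all its incoming links listed before its outgoing link. For $\mathtt m$-nodes and the nodes $a$, this holds by construction. For the variable bound by $F_j$, it holds because its occurrences are in $e_0\cdot F_1\cdots F_{j-1}$. So paths move forward in the list, which gives acyclicity and the last claim. ∎

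**Proof of Lemma 8 (Shape).**

1. By induction on the number of links. A terminal $\mathtt m$-node lying in no box is terminal in $P^0$, so it is the root. One lying in $\mathrm{box}(l)$, with $l$ at level 0, would be terminal in that box. By the induction hypothesis it would be the root of the box, which is impossible since that root is a source of $l$.

2. All the incoming links of $n$ are in $\mathrm{box}(l)$, by (N1) if $n$ is an $\mathtt m$-node and by (B3) otherwise. So is its outgoing link, unless $n$ is terminal in $\mathrm{box}(l)$. In that case $n$ is the root of the box by part 1, and its outgoing link is $l$. This proves the claim about links.

   Let $h\neq l$ be a bang at level 0. The root of $\mathrm{box}(h)$ belongs to $h$, so by the claim just proved it is not a node of $\mathrm{box}(l)$. The same holds with $h$ and $l$ exchanged. Thus neither box contains the other, and (B2) proves the claim about boxes.

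3. By part 2, an $\mathtt m$-node of $P^0$ lies in no box, so its incoming link is in $P^0$. From such a node, move repeatedly to the $\mathtt m$-target of the outgoing link, which is a par or a tensor. By correctness, this walk ends at the root.

   Walking backwards involves no choice, since an $\mathtt m$-node has one incoming link and a link has at most one $\mathtt m$-source. So all the $\mathtt m$-nodes of $P^0$ lie on one chain. Its first link has an $\mathtt m$-target and no $\mathtt m$-source, and is therefore a dereliction or a hole. ∎

### A.2 Sequentialisation and Quotient

**Proof of Lemma 10 (Read backs are schedules).** Suppose that $P=\underline e_\Delta$ with $e=e_0\cdot F_1\cdots F_n$. The head link of $P$ is the link of $e_0$, the pieces are the links of the $F_i$, and their boxes are the translations of the contents. By Proposition 7, the order of the frames is a schedule.

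Conversely, let $e=e_0\cdot F_1\cdots F_n$ be built from a schedule. Name the bound variables of each content after the nodes of its box, so that the box is literally its translation. Then $e$ is well-named:

- Distinct binders are distinct links, so they bind distinct nodes by (N1).
- A variable bound inside a content appears nowhere else, because boxes are sealed (Lemma 8.2).
- The variable bound by $F_j$ can be used by $F_i$ only if $i<j$, by (∗).

Apart from weakenings, $P$ consists of its head link and its pieces, with their arguments and boxes. The schedule lists the pars and tensors in the order of the spine (Lemma 8.3), and the clause for an ES leaves the root unchanged. In translating $e$ we can therefore take the fresh nodes to be the corresponding nodes of $P$. They are indeed fresh, by (N1) and Lemma 8.2. With this choice, $[\![e]\!]$ is the core of $P$.

The terminal $\mathtt e$-nodes of this core are the variables in $\mathrm{fv}(e)$, so $\mathrm{fv}(e)\subseteq\mathrm{fv}(P)$. Hence $\underline e_{\mathrm{fv}(P)}$ and $P$ have the same core and the same free variables, and they are equal by Lemma 5. ∎

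**Proof of Theorem 11 (Sequentialisation).**

1. By induction on the number of links. The boxes of the bangs at level 0 have read backs, so every piece has a frame. Since $P^0$ is acyclic, paths order the pieces strictly, and any linear extension of this order is a schedule. Apply Lemma 10.

2. If $P=\underline e_\Gamma$, then by definition $\Delta=\Gamma\setminus\mathrm{fv}(e)$. So $P=\underline e_\Delta$, and Proposition 7 gives the free variables. The translation creates one hole link for each hole. ∎

**Proof of Proposition 12 (The two read backs agree).** Suppose that $P\blacktriangleright e$. A piece becomes removable only after the removal of every piece that it points to in $P^0$, directly or through its argument. So the derivation removes the pieces in the reverse order of a schedule, and ends at the head link. By induction, the contents it chooses are read backs of the boxes. Lemma 10 gives $P\rhd e$.

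For the converse, we show $\underline e_\Delta\blacktriangleright e$ by induction on $e$. Removing the free weakenings leaves $\underline e$. If $e$ is a head, this is a single link. If $e=e'\cdot F$, the link of $F$ is removable, its box (if any) is the translation of the content of $F$, and its removal leaves $\underline{e'}$ or $\underline{e'}_{\{x\}}$. The induction hypothesis applies to both. ∎

**Proof of Theorem 13 (Quotient).**

(⇐) It suffices to consider one swap, applied to a subexpression. By its side condition, a swap preserves well-naming and free variables. On cores, the clause for an ES adds a bang with its box and keeps the root, so it commutes with the clause of any other frame. Thus $[\![g\cdot F\cdot G]\!]^r=[\![g\cdot G\cdot F]\!]^r$. Locality and Lemma 5 conclude.

(⇒) By induction on the number of links of $P=\underline e_\Delta=\underline f_\Delta$. By Lemma 10, $e$ and $f$ come from two schedules of $P$ and two choices of frames. The two contents chosen for a piece translate to the same box, so they are equivalent by the induction hypothesis. We may therefore assume that the frames are the same.

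If the schedules differ, the first has two adjacent pieces that the second lists in the opposite order. There is then no path between these pieces in either direction. So they are not both on the spine, which means that one is a substitution. By (∗), neither frame uses a variable bound by the other. Exchanging the two frames is therefore a swap. The result is again a schedule, with one inversion fewer relative to the second. Repeating this step gives $e\equiv f$. ∎

### A.3 Operational Semantics

**Proof of Theorem 14 (Dynamic isomorphism).** We have $P=\underline t_{\mathrm{fv}(P)}$.

*Redexes.* The translation puts the variable occurrences, abstractions, applications, and ESs of $t$ in bijection with, respectively, the derelictions, pars, tensors, and non-argument bangs of $P$. This correspondence induces $\phi$:

- ($\mathtt m$) The root of a subterm is the target of the link of its first constructor after skipping ESs. So the $\mathtt m$-source of the tensor of an application is the target of a par exactly when the function has the form $L\langle\lambda x.u\rangle$.
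- ($\mathtt e$) A dereliction targets the source of a bang exactly when its occurrence is bound by an ES.
- ($\mathtt{gc}$) A weakening targets the source of a bang exactly when that bang comes from an ES whose variable does not occur.

*Reducts.* Let $\gamma:t\to_\rho s$ and $\phi(\gamma):P\to_\rho Q$. We compute the effect of the second step on the core.

- ($\mathtt m$) Let $\Lambda$ be the union of the bangs and boxes of the ESs in $L$. The core of the redex is
 $$[\![L\langle\lambda x.u\rangle v]\!]^r=[\![u]\!]^p+\Lambda+⅋(p,x,q)+\otimes(q,a,r)+{!_a}[\![v]\!].$$
 The rule turns it into
 $$[\![u]\!]^r+\Lambda+{!_x}[\![v]\!]=[\![L\langle u[x{\leftarrow}v]\rangle]\!]^r.$$
- ($\mathtt e$) The rule replaces $\mathsf d(x,r)=[\![x]\!]^r$, inside the same boxes, by $[\![v']\!]^r$, where $v'$ is $v$ with fresh bound names. The step on terms replaces that occurrence of $x$ by $v'$.
- ($\mathtt{gc}$) The rule turns $[\![u[x{\leftarrow}v]]\!]^r=[\![u]\!]^r+{!_x}[\![v]\!]$ into $[\![u]\!]^r$.

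By locality, in all three cases the core of $Q$ is $[\![s]\!]$. Since $\mathrm{fv}(s)\subseteq\mathrm{fv}(t)\subseteq\mathrm{fv}(P)$, both $Q$ and $\underline s_{\mathrm{fv}(P)}$ have free variables $\mathrm{fv}(P)$. Both satisfy (W), the first by definition of the rules and the second by Lemma 5. Hence $Q=\underline s_{\mathrm{fv}(P)}$.

As $\phi$ is a bijection and each redex determines its reduct, this proves both items. ∎

**Proof of Corollary 15.** A correct term net reads back to a term (Theorem 11). Its reducts are therefore translations (Theorem 14), and so are correct (Proposition 7).

Suppose that $t\equiv s\to_\rho u$, and let $\Gamma=\mathrm{fv}(t)$. By Theorems 13 and 14, $\underline t_\Gamma=\underline s_\Gamma\to_\rho\underline u_\Gamma$. By Theorem 14 again, $t\to_\rho v$ for some $v$ with $\underline v_\Gamma=\underline u_\Gamma$. Then $v\equiv u$ by Theorem 13.

Finally, for any $\Gamma$, the map $t\mapsto\underline t_\Gamma$ is well defined and injective on $\equiv$-classes by Theorem 13, and surjective by Theorem 11. It preserves and reflects steps by Theorem 14. ∎
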